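\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}\def\bE{\mathbb{E}}\def\bP{\mathbb{P}}
\def\cB{\mathscr{B}}\def\cD{\mathscr{D}}\def\cE{\mathscr{E}}\def\cF{\mathscr{F}}
\def\cH{\mathscr{H}}\def\cM{\mathscr{M}}\def\cT{\mathscr{T}}
\def\ve{\varepsilon}\def\lec{\lesssim}\def\gec{\gtrsim}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\dist}{dist}
\def\Top{\mathrm{Top}}\def\Tree{\mathrm{Tree}}\def\Next{\mathrm{Next}}
\def\CDHM{\mathrm{CDHM}}\def\Thin{\mathrm{Thin}}\def\Narrow{\mathrm{Narrow}}
\def\Flat{\mathrm{Flat}}\def\LD{\mathrm{LD}}\def\HD{\mathrm{HD}}

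\begin{document}

\title[Harmonic measure, $\beta$-numbers and link distance]{Harmonic Measure, $\beta$-Numbers and Link Distance in General Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azzam showed that in a corkscrew domain with lower content regular boundary, the cost of a corona decomposition for harmonic measure is comparable to the square sum of the $\beta$-numbers. We prove a version for every open subset of $\R^{d+1}$, with correction terms that count failures of capacity density and of corkscrews. In particular, lower content regularity can be weakened to the capacity density condition. Without the latter, both uncorrected inequalities are false.

We also remove the connectivity hypothesis from his estimate for the Poisson kernel $k$, and make the estimate pointwise. If the boundary is Ahlfors regular, then outside an exponentially small set, $\log(1/k(\xi))$ is comparable to the least number of straight cones needed to travel from the pole to $\xi$. This contains the theorem of Azzam, Hofmann, Martell, Mourgoglou and Tolsa that weak-$A_\infty$ implies the weak local John condition.
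\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Throughout, $\Omega\subsetneq\R^{d+1}$ is a nonempty open set, $d\geq1$, $E=\partial\Omega$, $\delta(y)=\dist(y,\Omega^c)$, and $\omega^x$ is harmonic measure with pole $x$. We ask how far $\omega^x$ is from being $d$-dimensional, and how to read the answer from the shape of $\Omega$.

A closed set $F$ is \emph{Ahlfors regular} (AR) if $\cH^d(F\cap B)\sim r_B^d$ for all balls $B$ centered on $F$ with $r_B<\diam F$. It is \emph{$c$-lower content regular} (LCR) if $\cH^d_\infty(F\cap B)\geq cr_B^d$ for the same balls. To extend the traveling salesman theorem of Jones \cite{Jon90} to LCR sets, Azzam and Schul \cite{AS18} introduced
\[
\beta_F(B)^2=\inf_{\Pi}\frac1{r_B^d}\int_0^1\cH^d_\infty\big(\{y\in F\cap B:\dist(y,\Pi)>tr_B\}\big)\,t\,dt,
\]
where $\Pi$ ranges over hyperplanes. For a Christ--David cube $R$ of $F$ (see Section \ref{s:cubes}), put
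\[
\beta_F(R)=\ell(R)^d+\sum_{Q\subseteq R}\beta_F(3B_Q)^2\ell(Q)^d .
\]
For compact $F$, let $\beta(F)$ be $(\diam F)^d$ plus the same sum taken over all cubes with $\ell(Q)\leq\diam F$.

The corresponding quantity for harmonic measure is the following. Write $\Theta^x(B)=\omega^x(B)/(\diam B)^d$.

\begin{definition}\label{d:cdhm}
Let $\lambda\geq1$ and $A>1>\tau>0$, and let $Q_0$ be a cube of $E$. A partition of the subcubes of $Q_0$ into trees $\Tree(R)$, $R\in\Top$, is \emph{admissible} if each tree with more than one cube has a pole $x_R\in\Omega$ such that
\begin{equation}\label{e:adm}
0<\tau\,\Theta^{x_R}(\lambda B_R)\leq\Theta^{x_R}(\lambda B_Q)\leq A\,\Theta^{x_R}(\lambda B_R)\quad\text{for }Q\in\Tree(R).
\end{equation}
We let $\CDHM(Q_0)$ be the infimum of $\sum_{R\in\Top}\ell(R)^d$ over admissible partitions.
\end{definition}

In earlier work, $x_R$ is required to be a corkscrew point of $B_R$. Our results hold with or without this requirement.

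For corkscrew domains with AR boundary, Garnett, Mourgoglou and Tolsa \cite{GMT18} showed that $E$ is uniformly rectifiable (UR) exactly when $\CDHM(Q)\lec\ell(Q)^d$ for all $Q$. Azzam \cite[Theorem I]{Azz19} turned this into a traveling salesman theorem:
\begin{equation}\label{e:azzam}
\CDHM(Q_0)\sim\beta_E(Q_0)\quad\text{if $\Omega$ has corkscrews and $E$ is LCR.}
\end{equation}
Garnett \cite{Gar20} then studied corkscrew domains with the capacity density condition (CDC), which is weaker than LCR. He related a uniform Carleson bound on the corona decomposition to the existence of a subdomain whose boundary is UR and contains $E$. He did not consider non-uniform estimates like \eqref{e:azzam}. On the geometric side, Hyde \cite{Hyd20} extended \cite{AS18} to arbitrary sets.

If the pole is held fixed, connectivity matters as well, as an example of Bishop and Jones \cite{BJ90} shows. For semi-uniform domains with AR boundary, Azzam \cite[Theorem III]{Azz19} compared the logarithmic integral of the Poisson kernel with $\beta_E$. For corkscrew domains with AR boundary, Azzam, Hofmann, Martell, Mourgoglou and Tolsa \cite{AHMMT20} proved that harmonic measure is weak-$A_\infty$ if and only if $E$ is UR and $\Omega$ satisfies the weak local John condition. This condition asks that each $x\in\Omega$ be joined by carrot curves to a fixed proportion of the nearby boundary. Here a curve ending at $\xi$ is a \emph{$b$-carrot} if, at each of its points $w$, $\delta(w)$ is at least $b$ times the length from $w$ to $\xi$. See \cite{Cap26} for a recent refinement of that characterization.

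\subsection{Main Results}
The numbers $\beta_E$ vanish when $\cH^d(E)=0$, which the CDC allows. We therefore fix $0<c_1\leq5^{-d}$ and use
\[
\beta^*(Q_0)=\ell(Q_0)^d+\inf\{\beta(F):F\supseteq Q_0\text{ is compact and $c_1$-LCR}\}.
\]
We show in Proposition \ref{p:flat} that $\beta^*(Q_0)\sim\beta_E(Q_0)$ when $E$ is LCR. In general, the results of \cite{Hyd20} express $\beta^*(Q_0)$ through the square sum of Hyde's $\beta$-numbers of the set $Q_0$, but we will not need this.

Fix $0<\kappa<1$ and $0<a\leq\frac14$, and let $c_0=1/500$. A cube $Q$ is \emph{thick} if Brownian motion from any point of $\Omega\cap\frac{c_0}2B_Q$ leaves $\Omega$ before it leaves $c_0B_Q$ with probability at least $\kappa$. Otherwise $Q$ is \emph{thin}. It is \emph{narrow} if $\Omega\cap B_Q$ contains no ball of radius $a\ell(Q)$. Let $\Thin(Q_0)$ and $\Narrow(Q_0)$ be the sums of $\ell(Q)^d$ over the thin and the narrow subcubes of $Q_0$.

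\begin{main}\label{t:I}
Let $\Omega\subsetneq\R^{d+1}$ be any nonempty open set and let $\lambda\geq1$. If $A$ and $\tau^{-1}$ are large enough in terms of $d,\lambda,\kappa$, then for every cube $Q_0$,
\[
\CDHM(Q_0)+\Thin(Q_0)\sim\beta^*(Q_0)+\Narrow(Q_0)+\Thin(Q_0).
\]
The constants depend only on $d,\lambda,A,\tau,\kappa,a,c_1$. In particular, if $\Omega$ has corkscrews and satisfies the CDC, then
\begin{equation}\label{e:cdc}
\CDHM(Q_0)\sim\beta^*(Q_0).
\end{equation}
\end{main}

To get \eqref{e:cdc}, note that for suitable $\kappa$ and $a$ only cubes with $\ell(Q)\geq\diam E$ can be thin or narrow, and these contribute $O(\ell(Q_0)^d)$. Since LCR implies the CDC, Theorem \ref{t:I} contains \eqref{e:azzam}. In the plane, \eqref{e:cdc} says that $\CDHM(Q_0)$ is comparable to $\ell(Q_0)$ plus the length of the shortest curve containing $Q_0$; see Proposition \ref{p:flat}.

For a fixed pole we need a quantity that sees both flatness and connectivity.

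\begin{definition}
An oriented segment $[z,y]$ is a \emph{link} if $\delta(w)\geq\frac12|w-y|$ for all $w\in[z,y]$. The \emph{link distance} $L(x,y)\leq\infty$ is the least number of links in a polygonal path from $x$ to $y$.
\end{definition}

Thus a link is the axis of a cone in $\Omega$ with vertex $y$. The name is borrowed from the analogous notion for polygons in computational geometry.

\begin{main}\label{t:II}
Let $\Omega$ be an open set with AR boundary, and let $\sigma=\cH^d|_E$. Let $x\in\Omega$ and $\delta(x)\leq r\leq3\diam E$, $r<\infty$. Let $k$ be the density of the absolutely continuous part of $\omega^x$ with respect to $\sigma$. Then for every $t>0$,
\begin{equation}\label{e:II}
C^{-1}L(x,\xi)-t\leq\log\frac1{r^dk(\xi)}\leq C\,L(x,\xi)+t
\end{equation}
for all $\xi\in E\cap B(x,r)$ outside a set of $\sigma$-measure at most $Ce^{-t/C}r^d$. Here $C$ depends only on $d$ and the AR constant.
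\end{main}

No corkscrews, connectivity, rectifiability or absolute continuity are assumed. Integrating gives a geometric formula for the logarithmic integral.

\begin{corollary}\label{c:entropy}
If in addition $E$ is bounded and $\delta(x)\leq\diam E$, then
\[
1+\fint_E\log\frac1{\sigma(E)k}\,d\sigma\ \sim\ \fint_EL(x,\xi)\,d\sigma(\xi)\ \gec\ \frac{\beta(E)}{(\diam E)^d}.
\]
If $x$ is joined to every point of $E$ by a $b$-carrot, the last inequality can be reversed, with a constant depending also on $b$.
\end{corollary}

The last sentence recovers the global form of \cite[Theorem III]{Azz19}. Without connectivity, $\beta(E)$ cannot replace the link distance. For two unit balls joined through an opening of width $\ve$ we have $\beta(E)\lec1$, while the average of $L$ is $\gec\log(1/\ve)$.

Theorem \ref{t:II} also gives the implication from weak-$A_\infty$ to the weak local John condition, which is proved in \cite{AHMMT20} with the Alt--Caffarelli--Friedman formula. Indeed, weak-$A_\infty$ gives $k\gec\delta(x)^{-d}$ on a fixed proportion of $E\cap B(x,2\delta(x))$. By \eqref{e:II}, $L(x,\cdot)\lec1$ on half of that set, and a path of $n$ links is a $C^{-n}$-carrot.

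The right half of \eqref{e:II} comes from an estimate that needs no hypothesis. We do not know how far Ahlfors regularity can be relaxed in the left half.

\begin{main}\label{t:III}
There are $C,q>1$, depending only on $d$, with the following property. If $\Omega$ is any open set, $x\in\Omega$, and $F\subseteq\{\xi\in E:L(x,\xi)\leq n\}$ is Borel, then
\[
\cH^d(F)\leq C^n\delta(x)^d\,\omega^x(F)^{1/q}.
\]
\end{main}

Finally, the term $\Thin(Q_0)$ is needed on both sides of Theorem \ref{t:I}.

\begin{main}\label{t:IV}
Let $d\geq2$, and define $\CDHM$ with corkscrew poles. Then neither inequality in \eqref{e:cdc} holds uniformly over corkscrew domains.
\end{main}

\subsection{Outline}
In Section \ref{s:flat} we show that $\beta^*$ is the cost of a one-sided corona decomposition in the sense of David and Semmes. The main tools there come from \cite{AS18} and from Azzam and Villa \cite{AV21}.

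Theorem \ref{t:I} is proved in Sections \ref{s:I1} and \ref{s:I2}. Like the proof of \eqref{e:azzam}, it uses interior approximation as in \cite{DJ90,Sem90} for one inequality, and the integration by parts of \cite{LV07,HLMN17} for the other. The difference is that harmonic measure itself supplies the regularity of each tree, so none has to be assumed of $E$.

Theorem \ref{t:III} is proved in Section \ref{s:III} by iterating Dahlberg's theorem. The main new argument is in Section \ref{s:II}. There we cover $\Omega$ by regions that are each visible from one point, build a polygonal path from the regions that Brownian motion visits, and count these regions with a martingale. Section \ref{s:IV} contains the examples.

\section{Preliminaries}

\subsection{Notation}
The symbols $\lec$, $\gec$, $\sim$ denote inequalities up to constants that depend only on $d$ and the parameters in the statement at hand. Balls are open, and $r_B$ is the radius of $B$. Two closed sets are \emph{$\ve$-close in $B$} if every point of either set that lies in $B$ is within $\ve r_B$ of the other set.

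\subsection{Christ--David Cubes}\label{s:cubes}
Fix $\rho<1/1000$. Every closed set $E$ carries a system $\cD$ of Borel cubes with the following properties \cite{Chr90}, \cite[Section 2]{AV21}. The cubes of generation $g\in\mathbb Z$ partition $E$, and each lies in a \emph{parent} of generation $g-1$. Their centers $\zeta_Q$ form a maximal $\rho^g$-separated subset of $E$, and these subsets increase with $g$. If $g(Q)$ denotes the generation, $\ell(Q)=5\rho^{g(Q)}$ and $B_Q=B(\zeta_Q,\ell(Q))$, then
\[
E\cap c_0B_Q\subseteq Q\subseteq B_Q.
\]
Cubes are labelled by their generation, so $Q\subseteq R$ means that $Q$ is $R$ or a descendant of $R$. We write $\cD(R)$ for the set of these $Q$, and $\hat Q$ for the parent of $Q$.

Every cube shares its center with one child. If $Q\subseteq R$, then $2B_Q\subseteq2B_R$. The \emph{cores} $B^\circ_Q=\frac{c_0}2B_Q$ of disjoint cubes are disjoint.

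For $\cF\subseteq\cD$ put $\|\cF\|=\sum_{Q\in\cF}\ell(Q)^d$. We call $\cF$ \emph{Carleson} if $\|\cF\cap\cD(P)\|\lec\ell(P)^d$ for all $P$.

A \emph{tree} with top $R$ is a family $\cT\subseteq\cD(R)$ that contains $R$, and contains the parent and the siblings of each of its other cubes. A \emph{truncation} of $\cT$ is obtained by discarding all generations after a given one.

To \emph{isolate} a family $\cB\subseteq\cD(Q_0)$, declare as tops $Q_0$, the cubes of $\cB$, and their children and siblings in $\cD(Q_0)$. Then assign each cube to the smallest top containing it. This partitions $\cD(Q_0)$ into trees with $\|\Top\|\lec\ell(Q_0)^d+\|\cB\|$. Each of these trees is either a single cube or disjoint from $\cB$.

\begin{lemma}\label{l:edge}
Let $S\subseteq E$, and let $\cF$ consist of cubes with $Q\cap S=\emptyset\neq KB_Q\cap S$. If $\mu$ is a measure with $\mu(B_Q^\circ)\gec\ell(Q)^d$ for $Q\in\cF$, then $\|\cF\|\lec_K\mu(\bigcup_{\cF}B_Q^\circ)$.
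\end{lemma}

\begin{proof}
On $B_Q^\circ$ we have $\dist(\cdot,S)\sim_K\ell(Q)$, so these cores have bounded overlap.
\end{proof}

\subsection{Quantitative Rectifiability}
We use the following two results.

\begin{theorem}[\cite{AS18,AV21}]\label{t:TST}
Let $F$ be $c$-LCR and $C_0>1$, and let $\ve>0$ be small in terms of $d,c,C_0$. Let $R$ be a cube of $F$ with $\ell(R)\leq\diam F$. Let $\cB_1$ (respectively $\cB_2$) consist of the $Q\subseteq R$ such that $F$ is not $\ve$-close in $C_0B_Q$ to any hyperplane (respectively any union of hyperplanes). Then
\[
\beta_F(R)\sim\cH^d(R)+\|\cB_1\|\sim\cH^d(R)+\|\cB_2\|.
\]
\end{theorem}

Let $\Gamma$ be AR. A set of pairs $(y,s)\in\Gamma\times(0,\diam\Gamma)$ is a \emph{Carleson set} if its intersection with each $B\times(0,r_B)$ has measure $\lec r_B^d$ for $d\cH^d\,ds/s$.

We say that a closed set $F$ has an \emph{$(\ve,K_0)$-half-space} at $B$ if there is an open half-space $H$ such that $\partial H$ meets $K_0B$, $H\cap\ve^{-1}B\cap F=\emptyset$, and every point of $\partial H\cap\ve^{-1}B$ is within $\ve r_B$ of $F$.

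\begin{theorem}\label{t:UR}
Let $\Gamma\subseteq\R^{d+1}$ be AR. Each of the following conditions implies, quantitatively, that $\Gamma$ is UR.
\begin{enumerate}
\item[(a)] The pairs $(y,s)$ such that $\Gamma$ is not $\ve_0$-close to a hyperplane in $B(y,s)$ form a Carleson set. Here $\ve_0>0$ depends only on $d$ and the AR constant.
\item[(b)] For every $\ve>0$, the pairs such that $\Gamma$ has no $(\ve,4)$-half-space at $B(y,s)$ form a Carleson set.
\end{enumerate}
Conversely, let $\Gamma$ be UR and $\ve>0$. Then {\rm(a)} holds with $\ve$ in place of $\ve_0$. Moreover, apart from a Carleson family, the cubes of $\Gamma$ split into trees whose tops form a Carleson family, with the following property. Each tree has an $\ve$-Lipschitz graph that passes within $\ve\ell(Q)$ of every point of $\Gamma\cap\ve^{-1}B_Q$, for all $Q$ in the tree.
\end{theorem}

Criterion (a) is \cite[Theorem I.2.4, Remark II.2.5]{DS93}. The converse is from \cite{DS91,DS93}; see also \cite[Section 2]{HMM16}. Criterion (b) is the weak half-space approximation criterion of \cite{HLMN17}. It is stated there for $d\geq2$. For $d=1$ and bounded $\Gamma$, which is all we need, apply it to $(\Gamma\cup\Lambda)\times\R$, where $\Lambda$ is a line at distance $\diam\Gamma$ from $\Gamma$, and return to $\Gamma$ through (a).

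\subsection{Harmonic Measure}
We regard $\omega^y$ as the exit distribution of Brownian motion, with $\omega^y$ the point mass at $y$ when $y\in E$. The CDC is equivalent to the existence of $\kappa>0$ such that
\begin{equation}\label{e:thick}
\bP^y\big(\text{the motion leaves $\Omega$ before $2B$}\big)\geq\kappa\quad\text{for }y\in\Omega\cap B,
\end{equation}
for all $B$ centered on $E$ with $r_B\lec\diam E$ \cite{Anc86}. It holds when $E$ is LCR \cite{Bou87}.

If some cube is thick, then $\Omega$ has a Green function $G$. We extend $G(p,\cdot)$ by zero off $\Omega$. Away from $p$ it satisfies $\Delta G(p,\cdot)=\omega^p$ in the sense of distributions.

\begin{lemma}\label{l:green}
If $Q$ is thick and $p\in\Omega\setminus4B_Q$, then $G(p,\cdot)\lec_\kappa\ell(Q)^{1-d}\omega^p(3B_Q)$ on $2B_Q$.
\end{lemma}

\begin{proof}
By the Riesz decomposition, $G(p,\cdot)=h-v$ a.e.\ in $3B_Q$, where $h\geq0$ is harmonic and $v$ is the Green potential of $\omega^p$ in $3B_Q$. Almost surely, $G(p,\cdot)$ tends to zero along a Brownian path as the path leaves $\Omega$. Hence thickness gives $v\geq\kappa\inf_{2B_Q}h$ on $\Omega\cap B_Q^\circ$. Off $\Omega$ we have $v=h$ a.e. Since $\int v\lec\ell(Q)^2\omega^p(3B_Q)$, Harnack's inequality for $h$ finishes the proof.
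\end{proof}

The \emph{Whitney regions} $W_Q=\{y\in2B_Q:\delta(y)>\rho\ell(Q)/4\}$ form a locally finite open cover of $\Omega$ with bounded overlap. Each $y\in\Omega$ lies in $\frac32B_Q$ for some $Q$ with $\delta(y)\geq\rho\ell(Q)/2$. So there is a partition of unity $\varphi_Q\in C_c^\infty(W_Q)$ on $\Omega$ with $|\nabla\varphi_Q|\lec1/\ell(Q)$.

For $z\in\Omega$, let $V(z)$ be the closed set of all $y$ such that $[z,y]$ is a link. It contains $\overline B(z,\delta(z))$ and lies in $\overline B(z,2\delta(z))$. A final segment of a link is a link, and the sets $\{L(x,\cdot)\leq n\}$ are compact. Put $D(z)=\overline B(z,\delta(z)/8)$ and
\[
S(z)=\{y\in B(z,4\delta(z)):\operatorname{conv}(\{y\}\cup D(z))\subseteq\Omega\}.
\]

\begin{lemma}\label{l:star}
The set $\partial S(z)$ is AR with dimensional constants, and $\overline{S(z)}$ contains every link that starts in $D(z)$. There is $q=q(d)>1$ such that for Borel $F\subseteq E$,
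\begin{equation}\label{e:dahlberg}
\int_{\partial S(z)}\omega^y(F)^{1/q}\,d\cH^d(y)\lec\delta(z)^d\,\omega^z(F)^{1/q}.
\end{equation}
\end{lemma}

\begin{proof}
The set $S(z)$ is open, contains $B(z,\delta(z))$, and is star-shaped about every point of $D(z)$. Hence it is a Lipschitz domain with dimensional constants.

Let $[z',y]$ be a link with $z'\in D(z)$, so that $\frac78\delta(z)\leq\delta(z')\leq\frac98\delta(z)$. If $|y-z'|\leq\delta(z')$, consider the ball $B(z',\delta(z'))$. Otherwise consider $\bigcup_{w\in[z',y)}B(w,\frac12|w-y|)$. In both cases we have a convex subset of $\Omega$ containing $D(z)$ and $[z',y)$. Thus $[z',y)\subseteq S(z)$.

By Dahlberg's theorem \cite{Dah77}, surface measure on $\partial S(z)$ is an $A_\infty$ weight with respect to the harmonic measure $\omega^z_{S(z)}$. So $\int f\,d\cH^d\lec\delta(z)^d(\int f^q\,d\omega^z_{S(z)})^{1/q}$ for some $q$ and all $f\geq0$. Take $f(y)=\omega^y(F)^{1/q}$ and use the strong Markov property.
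\end{proof}

\section{Flat Families}\label{s:flat}

Except in Lemma \ref{l:cone}, $E$ may be any closed set in this section. We always assume $0<\eta\leq\rho/100$.

\subsection{Definition and first properties}

\begin{definition}
A subfamily $\cM$ of a tree $\cT$ is \emph{$\eta$-flat} if it contains the top and there are unit vectors $\nu_Q$, $Q\in\cT$, such that each $Q\in\cT\setminus\cM$ satisfies $\nu_Q=\nu_{\hat Q}$ and
\begin{equation}\label{e:slab}
|(\xi-\xi')\cdot\nu_Q|\leq\eta\ell(Q)\quad\text{for }\xi,\xi'\in E\cap\eta^{-1}B_Q.
\end{equation}
We call the cubes of $\cM$ \emph{marked}, and write $R(Q)$ for the smallest marked cube containing $Q$. Let $\Flat_\eta(Q_0)$ be the infimum of $\|\cM\|$ over $\eta$-flat families in $\cD(Q_0)$.
\end{definition}

If a tree is partitioned into subtrees, then a union of flat families, one in each subtree, is flat. Also, if all truncations of $\cT$ have flat families with a common bound on $\|\cM\|$ or on the Carleson constant, then so does $\cT$. To see this, pass to a subsequence along which each cube is eventually marked or eventually unmarked, and each $\nu_Q$ converges.

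\begin{lemma}\label{l:graph}
For each $R\in\cM$, the centers of the cubes with $R(Q)=R$ lie on a $\frac1{10}$-Lipschitz graph $\Sigma_R$ over the closed disc in $\zeta_R+\nu_R^\perp$ with center $\zeta_R$ and radius $\ell(R)/\rho$. In particular, $\cH^d(\Sigma_R\cap B_Q^\circ)\gec\ell(Q)^d$ for these cubes.
\end{lemma}

\begin{proof}
Let $Q,Q'$ be two such cubes with $\ell(Q)\leq\ell(Q')$ and $s=|\zeta_Q-\zeta_{Q'}|>0$. Then $Q\neq R$ and $\ell(Q)\leq5s$. Let $P$ be the largest cube with $Q\subseteq P\subsetneq R$ and $\ell(P)\leq5s$. Then $s\leq2\ell(P)/\rho$, so \eqref{e:slab} for $P$ gives $|(\zeta_Q-\zeta_{Q'})\cdot\nu_R|\leq5\eta s$. Now take a Lipschitz extension.
\end{proof}

\begin{lemma}\label{l:cone}
Let $Q\subseteq R$, and suppose all cubes $P$ with $Q\subseteq P\subseteq R$ satisfy \eqref{e:slab} with the same vector $\nu$. Let $z=\zeta_R+100\ell(R)\nu$, and let $y\in2B_Q$ satisfy
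\[
\dist(y,E)\geq\rho\ell(Q)/4,\qquad(y-\zeta_Q)\cdot\nu\geq-\eta\ell(Q).
\]
If one of $y,z$ lies in $\Omega$, then $[z,y]$ is a link.
\end{lemma}

\begin{proof}
Since $y\in2B_R$, the vector $e=(z-y)/|z-y|$ has $e\cdot\nu\geq0.9$. Suppose $w=y+te\in[z,y]$ and $\xi\in E$ satisfy $|\xi-w|<t/2$. Then $|\xi-y|<3t/2$, so $\ell(Q)\leq6t/\rho$. Let $P$ be the largest cube with $Q\subseteq P\subseteq R$ and $\ell(P)\leq6t/\rho$. Then $t\leq102\ell(P)$, so $\xi\in\eta^{-1}B_P$. Hence
\[
0.4t-6\eta t/\rho\leq(\xi-\zeta_Q)\cdot\nu\leq\eta\ell(P)\leq6\eta t/\rho,
\]
which is false. Thus $\dist(w,E)\geq t/2$ along the segment. In particular the segment misses $E$, so it lies in $\Omega$.
\end{proof}

The next lemma moves a flat family from one set to another.

\begin{lemma}\label{l:transfer}
Let $\cT$ be a tree with top $R$, and let $Y$ be a closed set containing $\zeta_Q$ for all $Q\in\cT$. In each cube of $Y$ of generation $g(R)$ that meets $R$, choose an $\eta/4$-flat family for $Y$, and let $\cM'$ be their union. Let $\cE$ consist of the $Q\in\cT$ such that some point of $E\cap\eta^{-1}B_Q$ is farther than $\eta\ell(Q)/4$ from $Y$. Then there is $\cM_0\subseteq\cT$ such that $\cM_0\cup\cE$ is $\eta$-flat and, for $P\in\cT$,
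\[
\|\cM_0\cap\cD(P)\|\lec\ell(P)^d+\|\{J\in\cM':\ell(J)\leq\ell(P),\ J\cap P\neq\emptyset\}\|.
\]
\end{lemma}

\begin{proof}
Let $Q^*$ be the cube of $Y$ of generation $g(Q)$ containing $\zeta_Q$, and put $\nu_Q=\nu_{Q^*}$. In this proof $R(\cdot)$ refers to $\cM'$. Let $\cM_0$ consist of $R$ and the cubes $Q$ with $Q^*\in\cM'$ or $R(Q^*)\neq R((\hat Q)^*)$. Then $\cM_0\cup\cE$ is $\eta$-flat, because $2\eta^{-1}B_Q\subseteq4\eta^{-1}B_{Q^*}$.

The map $Q\mapsto Q^*$ has bounded multiplicity, so we need only count the $Q\subsetneq P$ in $\cM_0$ with $Q^*\notin\cM'$. For such $Q$, the parent of $Q^*$ and the cube $(\hat Q)^*$ have the same generation, both meet $\hat Q$, and they have different smallest marked ancestors. Hence we can name them $I,I'$ in such a way that $I'\not\subseteq R(I)$. Then $4B_I$ meets $Y\setminus R(I)$. Each $I$ arises from boundedly many $Q$.

Fix $J\in\cM'$, and apply Lemma \ref{l:edge} on $Y$ with $S=Y\setminus J$ and $\mu=\cH^d|_{\Sigma_J}$. The cubes $I$ above with $R(I)=J$ have total size $\lec\min\{\ell(J),\ell(P)\}^d$. Only boundedly many $J$ with $\ell(J)>\ell(P)$ occur, since each equals $R(P')$ for a cube $P'$ of $Y$ of generation $g(P)$ that meets $P$. Now sum over $J$.
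\end{proof}

\subsection{Regular trees}
A tree $\cT$ with top $R$ is \emph{regular} if there are weights $w(Q)\sim\ell(Q)^d$, $Q\in\cT$, such that the weight of each non-minimal cube is the sum of the weights of its children.

A cube $Q\in\cT$ is \emph{$m$-deep} if $g(Q)\geq g(R)+m$ and every cube of generation $g(Q)+m$ that meets $\rho^{-m}B_Q$ is in $\cT$. The same is then true in all generations from $g(Q)-m$ to $g(Q)+m$.

If $\cT$ is finite, its \emph{skeleton} $\Gamma$ is the union, over the minimal cubes $P$, of closed $d$-dimensional discs $\Gamma_P$ with center $\zeta_P$ and radius $c_0\ell(P)/4$. It contains the centers of all cubes of $\cT$.

\begin{lemma}\label{l:deep}
Let $\cT$ be a regular tree with top $R$.
\begin{enumerate}
\item If $\cT$ is finite, then $\Gamma$ is AR and $\diam\Gamma\sim\ell(R)$. If $Q$ is $m$-deep, then inside $\frac12\rho^{-m}B_Q$ each of $E,\Gamma$ is within $\rho^m\ell(Q)$ of the other.
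\item The cubes of $\cT$ that are not $m$-deep have total size $\lec_m\ell(R)^d$.
\end{enumerate}
\end{lemma}

Applying (2) to the subtrees $\cT\cap\cD(P)$ shows that the cubes that are not $m$-deep form a Carleson family.

\begin{proof}
(1) For $Q\in\cT$, the discs of the minimal cubes in $Q$ lie in $2B_Q$ and have total area $\sim\ell(Q)^d$. This gives the lower AR bound at points of $\Gamma_P$ for radii above $4\ell(P)$. For smaller radii use $\Gamma_P$ itself. Distinct discs satisfy $\dist(\Gamma_P,\Gamma_{P'})\geq\frac{c_0}2\max\{\ell(P),\ell(P')\}$. So a ball of radius $s$ that meets two discs meets only discs with $\ell(P)\lec s$. These $P$ lie in boundedly many cubes of $\cT$ of side $\lec s$, which gives the upper bound.

Let $Q$ be $m$-deep. Each point of $E\cap\rho^{-m}B_Q$ is within $\rho^m\ell(Q)$ of the center of a cube of $\cT$. If $P$ is minimal and $\ell(P)>\rho^m\ell(Q)$, then $P$ misses $\rho^{-m}B_Q$. Thus $|\zeta_P-\zeta_Q|\geq\max\{c_0\ell(P),\rho^{-m}\ell(Q)\}$, and $\Gamma_P$ misses $\frac12\rho^{-m}B_Q$. All other discs are within $\rho^m\ell(Q)$ of $E$.

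(2) By truncating we may assume that $\cT$ is finite. The first $m$ generations contribute $\lec_m\ell(R)^d$. For any other non-deep $Q$, the ball $\rho^{-m}B_Q$ meets either $E\setminus R$ or a minimal cube $P$ with $\ell(P)>\rho^m\ell(Q)$. We use Lemma \ref{l:edge} with $\mu=\cH^d|_\Gamma$. Taking $S=E\setminus R$, the cubes of the first kind contribute $\lec_m\ell(R)^d$. For fixed $P$, at most $m$ cubes of the second kind contain $P$. The rest are disjoint from $P$ and have cores in $C(m)B_P$. Taking $S=P$, we find that together they contribute $\lec_m\ell(P)^d$. Finally, $\sum_P\ell(P)^d\sim\ell(R)^d$.
\end{proof}

\begin{lemma}\label{l:criterion}
A regular tree $\cT$ has a Carleson $\eta$-flat family for each $\eta$, provided that one of the following holds.
\begin{enumerate}
\item[(a)] For all $Q\in\cT$, $E$ is $\ve_1$-close to a hyperplane in $2\rho^{-1}B_Q$. Here $\ve_1>0$ depends only on $d$ and the regularity constants of $\cT$.
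\item[(b)] For every $\ve>0$, the $Q\in\cT$ such that $E$ has no $(\ve,1)$-half-space at $B_Q$ form a Carleson family.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\cT$ is finite. We check the corresponding condition of Theorem \ref{t:UR} for the skeleton. Let $y\in\Gamma_P$, and let $s(y)$ be its distance to the rim of $\Gamma_P$. In $B(y,s(y))$ the skeleton is a hyperplane, and the pairs with $\ve s(y)\leq s\leq\ell(P)$ form a Carleson set. So we need only consider $s>\ell(P)$.

Assign to $(y,s)$ the largest $Q\in\cT$ containing $P$ with $\ell(Q)\leq s$. Then $y\in2B_Q$ and $s<\ell(Q)/\rho$. The pairs assigned to a Carleson family of cubes form a Carleson set. By Lemma \ref{l:deep} we may therefore assume that $Q$ is $m$-deep, with $m$ as large as we like.

In case (a), Lemma \ref{l:deep}(1) shows that $\Gamma$ is $C(\ve_1+\rho^m)$-close to a hyperplane in $B(y,s)$. In case (b) we may also assume that $E$ has an $(\ve',1)$-half-space at $B_Q$, where $\ve'\ll\ve$. Moving it inward by $2\rho^m\ell(Q)$ gives an $(\ve,4)$-half-space for $\Gamma$ at $B(y,s)$.

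Thus $\Gamma$ is UR. Apply the last part of Theorem \ref{t:UR} with $\ve\ll\eta^2$, and mark the exceptional cubes and the tops. This gives Carleson $\eta/4$-flat families for $\Gamma$. Now apply Lemma \ref{l:transfer} with $Y=\Gamma$. For large $m$ the family $\cE$ contains no $m$-deep cube, so it is Carleson.
\end{proof}

\subsection{Comparison with $\beta$-numbers}

\begin{proposition}\label{p:flat}
We have $\Flat_\eta(Q_0)\sim_\eta\beta^*(Q_0)$. If $E$ is LCR, both are comparable to $\beta_E(Q_0)$. If $d=1$, both are comparable to $\ell(Q_0)$ plus the least length of a continuum containing $Q_0$.
\end{proposition}

\begin{proof}
A bounded set has boundedly many cubes in each generation whose side exceeds its diameter. Such cubes contribute $O(\ell(Q_0)^d)$ to all the sums below, so we mark them and ignore them.

\emph{Step 1: if $E$ is LCR, then $\Flat_\eta(Q_0)\lec\beta_E(Q_0)$.} We use the Frostman-type construction of \cite{AV21}. Truncate $\cD(Q_0)$ and put $w(Q)=\ell(Q)^d$ in the last generation. Moving upward, let $w'(Q)$ be the sum of the weights of the children of $Q$. If $w'(Q)>2\ell(Q)^d$, call $Q$ \emph{heavy} and put $w(Q)=\ell(Q)^d$. Otherwise put $w(Q)=w'(Q)$. Then
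\[
\ell(Q)^d\lec\cH^d_\infty(Q)\lec w(Q)\leq2\ell(Q)^d.
\]
The sum of $w'-w$ telescopes. So the total size of the heavy cubes is at most that of the last generation, which is $\lec\cH^d(Q_0)$.

Isolate the heavy cubes and the cubes that violate Lemma \ref{l:criterion}(a). By Theorem \ref{t:TST}, $\|\Top\|\lec\beta_E(Q_0)$. Each tree with more than one cube is regular and satisfies (a), so it has a Carleson flat family. Take the union of these families and $\Top$.

\emph{Step 2: $\Flat_\eta(Q_0)\lec\beta^*(Q_0)$.} Let $F\supseteq Q_0$ be compact and $c_1$-LCR. Call $Q\subseteq Q_0$ an \emph{edge cube} if $\eta^{-1}B_Q$ meets $E\setminus Q_0$. By Lemma \ref{l:edge} and Theorem \ref{t:TST}, the edge cubes have total size $\lec\cH^d(F)\lec\beta(F)$. Apply Step 1 to $F$, and then Lemma \ref{l:transfer} with $Y=F$. The family $\cE$ consists of edge cubes, and the claim follows.

If $Q$ is not an edge cube, then $E\cap3B_Q\subseteq F$. Hence $\beta_E(3B_Q)\lec\beta_F(3B_P)$, where $P$ is the cube of $F$ of generation $g(Q)-1$ containing $\zeta_Q$. This shows also that $\beta_E(Q_0)\lec\beta^*(Q_0)$.

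\emph{Step 3: $\beta^*(Q_0)\lec\Flat_\eta(Q_0)$.} Let $\cM$ be flat, and let $F$ be the compact set $\overline{Q_0}\cup\bigcup_{R\in\cM}\Sigma_R$. We claim that for $y\in F$ and $0<s\leq\diam F$,
\begin{equation}\label{e:near}
B(y,s/2)\text{ meets some }\Sigma_R\text{ with }\ell(R)/\rho\geq s/10.
\end{equation}
If $y$ does not itself lie on such a graph, it is within $s/5$ of a point of $Q_0$. Let $Q\subseteq Q_0$ be the largest cube containing that point with $\ell(Q)\leq s/10$. Then $R=R(Q)$ works.

By \eqref{e:near}, $F\cap B(y,s)$ contains a graph over a disc of radius $s/10$. So $F$ is $5^{-d}$-LCR. By Lemma \ref{l:graph}, each generation of $\cD(Q_0)$ has total size $\lec\|\cM\|$. Hence $\cH^d(F)\lec\|\cM\|$.

Let $\ve$ be as in Theorem \ref{t:TST} with $C_0=3$, and let $P$ be a cube of $F$. By \eqref{e:near}, every point of $F\cap3B_P$ is within $\ve\ell(P)$ of a graph $\Sigma_R$ that meets $4B_P$ and has $\ell(R)\geq\rho\ve\ell(P)/10$. If each of these graphs is $\ve/10$-close to a hyperplane in $10B_P$, then $P\notin\cB_2$. Since $\Sigma_R$ is UR, the cubes $P$ for which a given $R$ fails this test have total size $\lec\ell(R)^d$. Thus $\|\cB_2\|\lec\|\cM\|$, and Theorem \ref{t:TST} gives $\beta(F)\lec\|\cM\|$.

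Finally let $d=1$. Adding to $F$ the segments $[\zeta_R,\zeta_{\hat R}]$, $R\in\cM\setminus\{Q_0\}$, gives a continuum of length $\lec\|\cM\|$. Conversely, every continuum $F$ is $\frac12$-LCR, and $\beta(F)\lec\cH^1(F)$ by \cite{Jon90}.
\end{proof}

\section{Proof of Theorem \ref{t:I}, Part I}\label{s:I1}

Here we show that
\begin{equation}\label{e:upper}
\CDHM(Q_0)\lec\beta^*(Q_0)+\Narrow(Q_0)+\Thin(Q_0),
\end{equation}
using only poles with $B(x_R,\ell(R)/4)\subseteq\Omega\cap B_R$.

Let $\eta=\min\{\rho/100,a/2\}$. By Proposition \ref{p:flat} there is an $\eta$-flat family with $\|\cM\|\lec\beta^*(Q_0)$. Isolate the marked, the thin and the narrow cubes. The total size of the tops is controlled by the right side of \eqref{e:upper}. Let $\cT$ be one of the resulting trees with more than one cube, and let $R_0$ be its top. Its cubes are thick, are not narrow, and satisfy \eqref{e:slab} with one vector $\nu$. It suffices to split $\cT$ into trees satisfying \eqref{e:adm} whose tops have total size at most $2\ell(R_0)^d$.

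Let $R\in\cT$. Since $R$ is not narrow, after changing the sign of $\nu$ if necessary we have
\[
\{y\in\eta^{-1}B_R:(y-\zeta_R)\cdot\nu>\eta\ell(R)\}\subseteq\Omega.
\]
Put $x_R=\zeta_R+\frac12\ell(R)\nu$, $z=\zeta_R+100\ell(R)\nu$, $\omega=\omega^{x_R}$ and $\mu=\cH^d|_{\partial S(z)}$. Then $\delta(z)\sim\ell(R)$, and $\omega\sim\omega^z$ by Harnack's inequality.

Let $Q\in\cT\cap\cD(R)$. By Lemmas \ref{l:cone} and \ref{l:star}, the point $\zeta_Q+\frac{c_0}4\ell(Q)\nu$ lies in $\overline{S(z)}$. Since $\zeta_Q\notin S(z)$, the segment between these two points meets $\partial S(z)$. Hence $\mu(B_Q^\circ)\gec\ell(Q)^d$. By thickness, $\omega^y(Q)\geq\kappa$ for $y\in B_Q^\circ\cap\overline\Omega$. So \eqref{e:dahlberg} gives, for any disjoint family $\cF\subseteq\cT\cap\cD(R)$,
\begin{equation}\label{e:disjoint}
\|\cF\|\lec\mu\Big(\bigcup_\cF B_Q^\circ\Big)\lec\ell(R)^d\,\omega\Big(\bigcup_\cF Q\Big)^{1/q}.
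\end{equation}
In particular $\|\cF\|\lec\ell(R)^d$. Taking $\cF=\{R\}$ gives $\omega(\lambda B_R)\sim1$.

Let $\LD$ and $\HD$ be the maximal cubes of $\cT\cap\cD(R)$ that violate the lower and the upper bound in \eqref{e:adm}, respectively. Then $\omega(\bigcup_\LD Q)\leq\tau\|\LD\|/\ell(R)^d\lec\tau$. So $\|\LD\|\lec\tau^{1/q}\ell(R)^d$ by \eqref{e:disjoint}.

For $\HD$, use Vitali's lemma to choose $Q_j\in\HD$ such that the balls $\lambda B_{Q_j}$ are disjoint and the balls $5\lambda B_{Q_j}$ cover the cores of all cubes in $\HD$. Then
\[
\|\HD\|\lec\sum_j\mu(5\lambda B_{Q_j})\lec\sum_j\ell(Q_j)^d\lec\frac{\ell(R)^d}A\sum_j\omega(\lambda B_{Q_j})\leq\frac{\ell(R)^d}A.
\]

Let $\Next(R)$ consist of the children of the maximal cubes that have a child in $\LD\cup\HD$. Let $\Tree(R)$ consist of the cubes of $\cT\cap\cD(R)$ that lie in no cube of $\Next(R)$. This tree satisfies \eqref{e:adm}. For large $A$ and $\tau^{-1}$,
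\[
\|\Next(R)\|\leq C(\tau^{1/q}+A^{-1})\ell(R)^d\leq\tfrac12\ell(R)^d.
\]
Starting from $R_0$ and repeating the construction in each cube of $\Next$, we obtain the required partition of $\cT$. This proves \eqref{e:upper}.

\section{Proof of Theorem \ref{t:I}, Part II}\label{s:I2}

The opposite estimate rests on the following lemma, in which the pole may lie anywhere.

\begin{lemma}\label{l:harmonic}
Let $\cT$ be a tree of thick cubes, let $p\in\Omega$ and $\Theta>0$, and suppose that $\omega^p(Q)\sim\Theta\ell(Q)^d$ for $Q\in\cT$. Then $\cT$ has a Carleson $\eta$-flat family for each $\eta$, and its narrow cubes form a Carleson family. The constants do not depend on $p$ or $\Theta$.
\end{lemma}

\begin{proof}
The weights $\omega^p(Q)/\Theta$ make $\cT$ regular. Fix $0<\ve<1$. Call $Q$ \emph{bad} if it is narrow or $E$ has no $(\ve,1)$-half-space at $B_Q$. By Lemma \ref{l:criterion}(b), it suffices to show that the bad cubes of $\cT$ are Carleson. The hypotheses pass to subtrees. So we may assume that $\cT$ is finite with top $R$, and prove only that its bad cubes have total size $\lec_\ve\ell(R)^d$.

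Let $u=G(p,\cdot)/\Theta$. Call $Q$ \emph{$m$-good} if it is $m$-deep and $p\notin\rho^{-m}B_Q$. The second requirement excludes boundedly many cubes per generation. So by Lemma \ref{l:deep}, the cubes of $\cT$ that are not $m$-good have total size $\lec_m\ell(R)^d$.

If $Q$ is $1$-good, then $\omega^p(3B_Q)\lec\Theta\ell(Q)^d$. Lemma \ref{l:green} then gives $u\lec\ell(Q)$ on $2B_Q$. If $Q$ is $(m+2)$-good, then every $Q'$ that meets $\rho^{-m}B_Q$ and has $|g(Q')-g(Q)|\leq m$ is $1$-good. For such $Q$ we conclude that
\begin{equation}\label{e:lip}
u(y)\leq C\big(\dist(y,E)+\rho^m\ell(Q)\big)\quad\text{for }y\in\tfrac12\rho^{-m}B_Q,
\end{equation}
with $C$ independent of $m$.

\emph{A bound for the Hessian.} Let $\chi$ be the sum of the $\varphi_Q$ over the $1$-good cubes. If $Q$ is $4$-good, then $\chi=1$ on $W_Q$. So $\nabla\chi$ is supported in the regions $W_Q$ of cubes that are $1$-good but not $4$-good. Hence $\int|\nabla\chi|\lec\ell(R)^d$.

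On the support of $\chi$, interior estimates for nonnegative harmonic functions give $|\nabla u|+u|\nabla^2u|\lec1$. Also
\[
2u|\nabla^2u|^2=\operatorname{div}\big(u\nabla|\nabla u|^2-|\nabla u|^2\nabla u\big).
\]
Integrating against $\chi$, we get $\int u|\nabla^2u|^2\chi\lec\ell(R)^d$. Put
\[
e_m(Q)=\ell(Q)^{-d}\int_{\{y\in B_Q:\ \delta(y)\geq\ell(Q)/m\}}u|\nabla^2u|^2 .
\]
These domains of integration have overlap at most $C(m)$. If $m$ is large and $Q$ is $m$-good, then $\chi=1$ on the domain for $Q$. So the $m$-good cubes with $e_m(Q)>1/m$ have total size $\lec_m\ell(R)^d$.

\emph{Compactness.} It remains to find $m$, depending only on $\ve$ and the constants in the hypotheses, such that no $m$-good cube with $e_m(Q)\leq1/m$ is bad. Suppose there is a counterexample $(\Omega_m,E_m,u_m,Q_m)$ for every $m$. Rescale so that $B_{Q_m}=B(0,1)$ and $\Delta u_m(Q_m)\sim1$.

Along a subsequence, $E_m$ converges locally in Hausdorff distance to a closed set $E_\infty\ni0$. Each $u_m$ is harmonic in $B(0,\rho^{-m})\setminus E_m$. By \eqref{e:lip}, a further subsequence converges locally uniformly in $\R^{d+1}$ to a continuous function $u_\infty\geq0$ that vanishes on $E_\infty$ and is harmonic elsewhere.

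The child of $Q_m$ centered at $0$ has $\Delta u_m$-measure $\gec1$. Testing against a bump function supported in $B(0,2\rho)$, we find $y_0\in B(0,2\rho)$ with $u_\infty(y_0)>0$. Let $U$ be the component of $E_\infty^c$ containing $y_0$. Then $u_\infty>0$ on $U$, so each compact subset of $U$ lies in $\Omega_m$ for large $m$.

Since $e_m(Q_m)\to0$, we have $\nabla^2u_\infty=0$ near $y_0$. So $u_\infty$ agrees on $U$ with an affine function. This function is positive on $U$ and vanishes on the nonempty set $\partial U\subseteq E_\infty$. Therefore $U$ is a half-space, and $\dist(0,\partial U)\leq2\rho$.

For large $m$, moving $U$ inward by $\ve/2$ gives an $(\ve,1)$-half-space for $E_m$. Also $U\cap B(0,1)$ contains a closed ball of radius $\frac14$, so $Q_m$ is not narrow. This is a contradiction.
\end{proof}

Now take any admissible partition of $\cD(Q_0)$, and choose $m$ with $\lambda\rho^m\leq c_0$. Isolate the thin cubes, the cubes of $\Top$, and the first $m$ ancestors in $\cD(Q_0)$ of each cube of $\Top$. The new tops have total size $\lec\|\Top\|+\Thin(Q_0)$.

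A new tree $\cT$ with more than one cube lies in some $\Tree(R)$. For $Q\in\cT$, the descendant $Q'$ of generation $g(Q)+m$ with the same center is also in $\Tree(R)$. Since $E\cap\lambda B_{Q'}\subseteq Q\subseteq\lambda B_Q$, \eqref{e:adm} gives
\begin{equation}\label{e:pruned}
\omega^{x_R}(Q)\sim\Theta^{x_R}(\lambda B_R)\,\ell(Q)^d\quad\text{for }Q\in\cT.
\end{equation}
Applying Lemma \ref{l:harmonic} to each such tree and summing, we get
\[
\Flat_\eta(Q_0)+\Narrow(Q_0)\lec\|\Top\|+\Thin(Q_0).
\]
With Proposition \ref{p:flat} and \eqref{e:upper}, this proves Theorem \ref{t:I}. \qed

\section{Proof of Theorem \ref{t:III}}\label{s:III}

We prove a slightly stronger statement by induction on $n$: if every point of $F\subseteq E$ can be reached from some point of $D(z)$ by at most $n$ links, then $\cH^d(F)\leq C^n\delta(z)^d\omega^z(F)^{1/q}$. For $n=0$ the set $F$ is empty.

Let $n\geq1$ and $S=S(z)$. By Vitali's lemma, choose $z_i\in\Omega\cap\partial S$ such that the balls $D(z_i)$ cover $\Omega\cap\partial S$ and the balls $\frac15D(z_i)$ are disjoint.

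Let $\xi\in F\setminus\partial S$, so that $\xi\notin\overline S$, and take a path of at most $n$ links from $D(z)$ to $\xi$. Its last point $w$ in $\overline S$ lies in $\Omega\cap\partial S$. By Lemma \ref{l:star} the whole first link lies in $\overline S$, so $L(w,\xi)\leq n-1$. Thus $F\setminus\partial S$ is covered by the Borel sets $F_i$ of points of $F$ that can be reached from $D(z_i)$ by at most $n-1$ links.

We have $\cH^d(\partial S\cap\frac15D(z_i))\gec\delta(z_i)^d$, and $\omega^y(F)=1$ for $y\in F$. By the induction hypothesis and Harnack's inequality,
\begin{align*}
\cH^d(F)&\leq\cH^d(F\cap\partial S)+C^{n-1}\sum_i\delta(z_i)^d\omega^{z_i}(F)^{1/q}\\
&\lec C^{n-1}\int_{\partial S}\omega^y(F)^{1/q}\,d\cH^d(y)\lec C^{n-1}\delta(z)^d\omega^z(F)^{1/q}.
\end{align*}
The last step is \eqref{e:dahlberg}. The implicit constants depend only on $d$, so the induction closes for large $C$. \qed

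\section{Proof of Theorem \ref{t:II}}\label{s:II}

Write $B=B(x,r)$, $\omega=\omega^x$, $K=r^dk$ and $L=L(x,\cdot)$.

The right inequality in \eqref{e:II} follows from Theorem \ref{t:III}. Discard a $\sigma$-null set carrying the singular part of $\omega$, and let
\[
F_n=\{\xi\in E\cap B:L(\xi)=n,\ K(\xi)<e^{-C_1n-t}\}.
\]
Then $\omega(F_n)\lec e^{-C_1n-t}$, so $\sigma(F_n)\lec C^ne^{-(C_1n+t)/q}r^d$. For large $C_1$ the sum over $n$ is $\lec e^{-t/q}r^d$.

For the left inequality we construct a function $N\geq0$ on $E$, and constants $s,c>0$, such that
\begin{align}
\int_{B\cap\{K>0\}}e^{sN}K^{1/2}\,d\sigma&\lec r^d,\label{e:A}\\
\int_{B\cap\{N<\infty\}}e^{cL-N}\,d\omega&\lec1.\label{e:B}
\end{align}
Suppose this is done. Where $K=0$ there is nothing to prove. By Chebyshev's inequality, outside a set of measure $\lec e^{-t}r^d$, the points of $E\cap B$ with $K>0$ satisfy
\[
sN\leq\tfrac12\log\tfrac1K+t\quad\text{and}\quad cL\leq N+\log\tfrac1K+t.
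\]
Eliminating $N$ gives $\log\frac1K\geq c'L-2t$, which is the left inequality.

\subsection{A flat family adapted to $\omega$}\label{s:adapted}
Let $\eta=\rho/100$, and let $g_0$ be the generation with $r\leq\ell(Q)<r/\rho$. Cubes of generation at least $g_0$ have $\sigma(Q)\sim\ell(Q)^d$, and they are thick for some $\kappa$ depending only on $d$ and the AR constant. Put $\theta(Q)=\omega(Q)/\sigma(Q)$.

If $\omega(R)>0$, consider the maximal cubes in $R$ that have a child $Q$ with $\theta(Q)/\theta(R)\notin[\frac12,2]$. Let $\Next(R)$ consist of all their children. If $\omega(R)=0$, let $\Next(R)=\emptyset$. Let $\Tree(R)$ consist of the subcubes of $R$ that lie in no cube of $\Next(R)$. Let $\Top_0$ be generation $g_0$, and let $\Top_{j+1}=\bigcup_{R\in\Top_j}\Next(R)$.

In each tree with $\omega(R)>0$, mark the Carleson $\eta$-flat family given by Lemma \ref{l:harmonic}. Mark also all cubes of the other trees, and all cubes of generation less than $g_0$. Call the resulting family $\cM$.

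Let $M$ be a constant, depending only on $d$ and the AR constant, to be fixed in Section \ref{s:BM}. Let $\cM^*$ consist of the cubes $Q$ with $g(Q)\geq g_0$ that meet $4MB_P$ for some $P\in\cM$ with $g(P)=g(Q)$. Define
\[
N=\sum_{Q\in\cM^*}1_Q .
\]

\begin{proof}[Proof of \eqref{e:A}]
Fix a top $R$ with $\omega(R)>0$, and let $N_R$ be the part of $N$ that comes from $\Tree(R)$. If $\rho^{-m}>5M$ and $Q\in\cM^*$ is $m$-deep in $\Tree(R)$, then the corresponding $P$ is a marked cube of $\Tree(R)$. So $\cM^*\cap\Tree(R)$ is Carleson, by Lemma \ref{l:deep}. The John--Nirenberg lemma gives $\sigma(\{N_R>t\})\lec e^{-t/C}\sigma(R)$. Hence for small $s$,
\begin{equation}\label{e:JN}
\fint_R(e^{sN_R}-1)^2\,d\sigma\lec s^2 .
\end{equation}

We next use a gain in the Cauchy--Schwarz inequality, as in \cite{Bou87,Bat96}. Let $Z_R=R\setminus\bigcup_{\Next(R)}Q$. Put $f=k/\theta(R)$ on $Z_R$, and $f=\theta(Q)/\theta(R)$ on each $Q\in\Next(R)$. Then $\fint_Rf\leq1$. By the stopping rule, $f\notin[\frac12,2]$ on a fixed proportion of $R\setminus Z_R$. So
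\[
\int_R\sqrt f\,d\sigma\leq\sigma(R)-\frac12\int_R(\sqrt f-1)^2d\sigma\leq\sigma(R)-c\,\sigma(R\setminus Z_R).
\]
Use this if $\sigma(R\setminus Z_R)\geq\sigma(R)/2$, and the Cauchy--Schwarz inequality otherwise. In both cases $\int_{R\setminus Z_R}\sqrt f\,d\sigma\leq(1-2\gamma)\sigma(R)$ for a constant $\gamma>0$.

By \eqref{e:JN}, $\int_R(e^{sN_R}-1)\sqrt f\,d\sigma\leq\gamma\sigma(R)$ for small $s$. Put $H(Q)=\sqrt{\omega(Q)\sigma(Q)}$, and note that $N_R$ has a constant value $N_R(Q)$ on each $Q\in\Next(R)$. Multiplying by $\sqrt{\theta(R)}$, we obtain
\[
\sum_{Q\in\Next(R)}e^{sN_R(Q)}H(Q)\leq(1-\gamma)H(R),\qquad\int_{Z_R}e^{sN_R}\sqrt k\,d\sigma\leq2H(R).
\]

Let $R_0\in\Top_0$. Since $\int_Q\sqrt k\,d\sigma\leq H(Q)$, the first inequality shows that almost every point of $R_0$ with $k>0$ lies in some $Z_R$. Iterating the two inequalities gives
\[
\int_{R_0\cap\{k>0\}}e^{sN}\sqrt k\,d\sigma\leq2\sum_{j\geq0}(1-\gamma)^jH(R_0)\lec r^{d/2}.
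\]
Only boundedly many $R_0$ meet $B$, so \eqref{e:A} follows.
\end{proof}

\subsection{From a continuous path to a polygonal path}

\begin{lemma}\label{l:links}
If $y,y'\in V(z)$ and $y\in\Omega$, then $L(y,y')\lec1+\log\big(1+|y-y'|/\delta(y)\big)$.
\end{lemma}

\begin{proof}
For $v\in[z,y]$ we have
\[
\delta(v)\geq\max\{\delta(y)-|v-y|,\tfrac12|v-y|\}\geq\tfrac15(\delta(y)+|v-y|).
\]
A step of length at most $\delta(v)$ from $v$ is a link. So, moving from $y$ toward $z$, we can multiply $\delta(y)+|v-y|$ by $\frac65$ with each link. Stop at the point $w$ with $|w-y|=\min\{2|y-y'|,|z-y|\}$. Write $w=(1-t)y+tz$, and let $w'=(1-t)y'+tz$. Either $w'=w=z$, or $|w-w'|\leq|y-y'|\leq\delta(w)$. So $[w,w']$ and $[w',y']$ are links.
\end{proof}

We now cover $\Omega$ by open sets that we call \emph{rooms}. Each room is attached to a marked cube $P$, lies in $\Omega\cap2B_P$, and is contained in $V(z)$ for some $z$. There are two kinds.
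\begin{enumerate}
\item For $z$ in a maximal $\rho\ell(P)/4$-separated subset of $W_P$, the set $W_P\cap B(z,\delta(z))$ is a room.
\item For each unmarked child $R$ of $P$ and each sign, the set
\[
\bigcup_{Q\subseteq R,\ R(Q)=P}\{y\in W_Q:\pm(y-\zeta_Q)\cdot\nu_P>-\eta\ell(Q)\}
\]
is a room if it is nonempty. By Lemma \ref{l:cone}, it lies in $V(\zeta_R\pm100\ell(R)\nu_P)$.
\end{enumerate}
Boundedly many rooms are attached to each $P$. Each $W_Q$ is covered by the boundedly many rooms to which it contributes, so the rooms form a locally finite cover of $\Omega$. Fix an enumeration of them.

Let $X:[0,T]\to\overline\Omega$ be a continuous path from $x$ that first meets $E$ at $\xi=X_T$. Put $T_1=0$. If $T_j<T$, let $U_j$ be the first room containing $y_j=X_{T_j}$, and let $B_j=2B_P$, where $U_j$ is attached to $P$. Let $T_{j+1}$ be the first time after $T_j$ at which $X$ is outside $U_1\cup\dots\cup U_j$.

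The rooms $U_j$ are distinct. Let $n\leq\infty$ be their number, and put $T_j=T$ and $y_j=\xi$ for $j>n$. By local finiteness, $T_j\to T$ in all cases. For $j\leq n$ put
\[
o_j=\sup_{T_j\leq t\leq T_{j+1}}|X_t-y_j|,\qquad D_j=1+\log\big(1+o_j/\delta(y_j)\big).
\]

\begin{lemma}\label{l:chain}
If $n<\infty$, then $L(x,\xi)\lec\sum_{j\leq n}D_j$.
\end{lemma}

\begin{proof}
Let $j\leq n$. The point $y_{j+1}$ lies in $\overline{U_l}$ for some $l\leq j$, so $y_l$ and $y_{j+1}$ lie in a common set $V(z)$. The numbers $a_i=\delta(y_l)+o_l+\dots+o_{i-1}$ satisfy $a_i\geq\delta(y_i)$. Hence $a_{i+1}/a_i\leq1+o_i/\delta(y_i)$. By Lemma \ref{l:links},
\[
L(y_l,y_{j+1})\leq C\big(1+\log(a_{j+1}/a_l)\big)\leq C(D_l+\dots+D_j).
\]
By induction on $j$, $L(x,y_{j+1})\leq C(D_1+\dots+D_j)$.
\end{proof}

\subsection{Counting the rooms along a Brownian path}\label{s:BM}
We need \eqref{e:thick} for balls of every radius. This is automatic unless $\Omega$ is unbounded and $E$ is bounded.

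In that case, let $B^*=B(x,100\diam E)$ and $\Omega_*=\Omega\cap B^*$. The set $\Omega_*$ has AR boundary, and its links are links of $\Omega$. So it suffices to prove the left inequality in \eqref{e:II} for $\Omega_*$, once we know that $\omega^x(F)\lec\omega_*^x(F)$ for $F\subseteq E$. To see this, let $\Sigma=\partial(\frac12B^*)$ and $m=\sup_{y\in\Sigma}\omega^y(F)$. From $\Sigma$, the motion hits $E$ before $\partial B^*$ with probability at least some $c>0$. So $m\leq\sup_\Sigma\omega_*^y(F)+(1-c)m$. By Harnack's inequality, $m\lec\inf_\Sigma\omega_*^y(F)$. Therefore
\[
\omega^x(F)\leq\omega^x_*(F)+m\,\bP^x(\text{the motion reaches $\Sigma$ before $E$})\lec\omega_*^x(F).
\]

We may thus assume \eqref{e:thick} at all scales. Let $X$ be Brownian motion stopped at the time $T$ when it leaves $\Omega$, and let $(\mathcal F_t)$ be its filtration. Iterating \eqref{e:thick} gives $\alpha>0$ with
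\begin{equation}\label{e:tail}
\bP^y\big(\sup_t|X_t-y|\geq\Lambda\delta(y)\big)\lec\Lambda^{-\alpha}\quad\text{for }y\in\Omega,\ \Lambda\geq1.
\end{equation}
In particular $T<\infty$ almost surely. Fix $M$ so that, for every ball $B'$ centered on $E$, the motion from any point of $\Omega\cap B'$ leaves $\Omega$ before $MB'$ with probability at least $\frac12$.

Apply the construction above to the motion started at $x$. The $T_j$ are stopping times. By \eqref{e:tail} and the strong Markov property,
\begin{equation}\label{e:Dtail}
\bP(D_j>t\mid\mathcal F_{T_j})\lec e^{-\alpha t}\quad\text{on }\{j\leq n\}.
\end{equation}
Let $\mathcal N$ be the number of $j\leq n$ with $\xi\in2MB_j$. The next lemma says that, with high probability, a fixed proportion of the rooms visited lie above the endpoint.

\begin{lemma}\label{l:martingale}
There is $C$ such that for all small $s>0$,
\[
\bE\big[\exp(s^2L(x,\xi)/C-s\mathcal N);\ \mathcal N<\infty\big]\leq1.
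\]
\end{lemma}

\begin{proof}
We first show that $n<\infty$ almost surely on $\{\mathcal N<\infty\}$. Let $G_m$ be the event that $\xi\notin2MB_j$ for all $j$ with $m\leq j\leq n$. Since $y_j\to\xi$, this event belongs to the $\sigma$-algebra generated by the $\mathcal F_{T_j}$. For $j\geq m$, the choice of $M$ gives $\bP(G_m\mid\mathcal F_{T_j})\leq\frac12$ on $\{j\leq n\}$. By L\'evy's zero--one law, $G_m\cap\{n=\infty\}$ is null. Since $\{\mathcal N<\infty\}=\bigcup_mG_m$, the claim follows.

Let $\phi_l$ be the radial, piecewise linear function that equals $1$ on $MB_l$ and $0$ off $2MB_l$. Let $h_l$ be continuous on $\R^{d+1}$, harmonic in $\Omega\cap2MB_l$, and equal to $\phi_l$ elsewhere. Then $0\leq h_l\leq1$ and $h_l(y_l)\geq\frac12$. The open set $\Omega\cap2MB_l$ satisfies the CDC with uniform constants. So the boundary H\"older estimate \cite[Theorem 6.44]{HKM} gives $\alpha'>0$ with
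\begin{equation}\label{e:holder}
|h_l(y)-h_l(y')|\lec\min\{1,|y-y'|/r_{B_l}\}^{\alpha'}.
\end{equation}
Let $S_l\leq\infty$ be the first time after $T_l$ at which $X$ is outside $2MB_l$. For $j\leq n$ put
\[
\Delta_j=\sum_{l\leq j}\big(h_l(X_{T_{j+1}\wedge S_l})-h_l(X_{T_j\wedge S_l})\big).
\]
By optional stopping, $\bE[\Delta_j\mid\mathcal F_{T_j}]=0$ on $\{j\leq n\}$.

The $l$th term of $\Delta_j$ vanishes unless $y_j\in2MB_l$. This forces $r_{B_l}\geq\delta(y_j)/2M$, and it allows only boundedly many $l$ for each value of the radius. Summing \eqref{e:holder} over this geometric sequence of radii, we get $|\Delta_j|\lec D_j$.

Now use \eqref{e:Dtail} and the inequality $e^v\leq1+v+v^2e^{|v|}$. For small $s$, on $\{j\leq n\}$,
\[
\bE\big[e^{s^2D_j-s\Delta_j}\mid\mathcal F_{T_j}\big]\leq1+Cs^2\leq e^{s/2}.
\]
So $Y_m=\exp\sum_{j\leq m\wedge n}(s^2D_j-s\Delta_j-s/2)$ is a positive supermartingale. By Fatou's lemma, $\bE[Y_n;n<\infty]\leq1$. If $n<\infty$, the sum of the $\Delta_j$ telescopes:
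\[
\sum_{j\leq n}\Delta_j=\sum_{l\leq n}\big(h_l(X_{T\wedge S_l})-h_l(y_l)\big)\leq\mathcal N-\frac n2 .
\]
Thus $Y_n\geq\exp(s^2\sum_{j\leq n}D_j-s\mathcal N)$, and Lemma \ref{l:chain} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{e:B}]
Let $\mathcal N'$ be the number of rooms $U_j$ attached to cubes of generation less than $g_0$. By the definition of $\cM^*$, we have $\mathcal N\leq CN(\xi)+\mathcal N'$.

A cube $P$ of generation less than $g_0$ has no unmarked child, so its rooms lie in $W_P$, where $\delta\sim\ell(P)>r$. Since $\delta(x)\leq r$, it follows that the rooms of this kind counted by $\mathcal N$ number at most
\[
\mathcal N''=C+C\log\big(1+\sup_t|X_t-x|/r\big).
\]
Indeed, only this many generations occur, and each has boundedly many rooms with $\xi\in2MB_j$. So in fact $\mathcal N\leq CN(\xi)+\mathcal N''$. By \eqref{e:tail}, $\bE e^{s\mathcal N''}\lec1$ for small $s$. The Cauchy--Schwarz inequality and Lemma \ref{l:martingale} give
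\[
\bE\big[\exp\big(\tfrac12(s^2L(\xi)/C-sCN(\xi))\big);\ N(\xi)<\infty\big]\lec1.
\]
Taking $s$ with $sC\leq2$ proves \eqref{e:B}.
\end{proof}

This completes the proof of Theorem \ref{t:II}.

\subsection{Proof of Corollary \ref{c:entropy}}
Take $r=3\diam E$, so that $E\subseteq B$ and $\sigma(E)\sim r^d$. Let $I=\fint_E\log\frac1{\sigma(E)k}\,d\sigma$. By Jensen's inequality, $I\geq0$. Theorem \ref{t:II} gives $C^{-1}L-\Phi\leq\log\frac1K\leq CL+\Phi$, where $\Phi\geq0$ and $\fint_E\Phi\lec1$. Since $L\geq1$ on $E$, we get $1+I\sim\fint_EL$.

Suppose $I<\infty$. Section \ref{s:adapted} applies to $\Omega$ itself, and Jensen's inequality in \eqref{e:A} gives $\fint_EN\lec1+I$. By Proposition \ref{p:flat},
\[
\beta(E)\lec\|\{P\in\cM:g(P)\geq g_0\}\|\lec\int_EN\,d\sigma\lec(1+I)r^d.
\]

For the last assertion, build the rooms from a different marked family. Take all cubes of generation less than $g_0$, together with flat families of total size $\lec\beta(E)$ in the cubes of generation $g_0$. Let $X$ be a $b$-carrot from $x$ to $\xi$. Then $D_j\lec_b1$ and $\xi\in(1+1/b)B_j$ for all $j$. Also $\delta\lec_br$ along $X$, so only $C(b)$ of the rooms $U_j$ come from generations less than $g_0$. By Lemma \ref{l:chain},
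\[
L(x,\xi)\lec_b1+\sum_{P\text{ marked},\ g(P)\geq g_0}1_{C(b)B_P}(\xi).
\]
The integral of the right side is $\lec_b\beta(E)$. \qed

\section{Proof of Theorem \ref{t:IV}}\label{s:IV}

Let $x_1,x_2,\dots$ be a finite $h$-separated subset of $[0,1]^{d+1}$, and let $\Omega$ be the complement of the balls $\overline B(x_i,\ve_i)$. Take $Q_0=E$ with $\ell(Q_0)\sim1$. We fix $h$ and make all the $\ve_i$ very small.

In the absence of the other balls, the motion from $p$ hits the $i$th ball with probability $(\ve_i/|p-x_i|)^{d-1}$. The probability of hitting another ball first and then the $i$th is of lower order. So, uniformly for $p\in B_{Q_0}$ with $\delta(p)\gec h$,
\begin{equation}\label{e:balls}
\omega^p(\partial B(x_i,\ve_i))\sim(\ve_i/|p-x_i|)^{d-1}.
\end{equation}
The same holds for $p\in2B_{Q_0}$. The cubes with $\ell(Q)\geq h$ are unions of whole spheres. In both examples below there are $\sim h^{-d}$ balls, and $\Omega$ has corkscrews with a dimensional constant. The cubes with $\ell(Q)<h$ cost $O(h^d)$ per ball, in both $\Flat_\eta$ and $\CDHM$. Indeed, those larger than $\ve_i$ are boundedly many per generation, and the smaller ones lie on a single sphere.

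\emph{Failure of $\CDHM\lec\beta^*$.} Let the $x_i$ form an $h$-grid in $[0,1]^d\times\{0\}$, and let $\ve_i=\ve^i$. The cubes with $\ell(Q)\geq h$ satisfy \eqref{e:slab} with the vertical vector, so $\beta^*(Q_0)\lec1$.

Refine an admissible partition as in Section \ref{s:I2}, but without isolating the thin cubes. This multiplies its cost by a constant, and \eqref{e:pruned} holds. By \eqref{e:balls}, if $\ve$ is small then two disjoint unions of spheres never have comparable harmonic measures. So each tree has at most one cube in each generation with $\ell(Q)\geq h$. Hence
\[
\CDHM(Q_0)\gec\sum_{Q\subseteq Q_0,\ \ell(Q)\geq h}\ell(Q)^d\sim\log(1/h).
\]

\emph{Failure of $\beta^*\lec\CDHM$.} Consider the self-similar Cantor set generated by the $2^{d+1}$ corner cubes of $[0,1]^{d+1}$ with side $2^{-(d+1)/d}$. It is AR, and it is uniformly far from hyperplanes at all scales. Let the $x_i$ form a maximal $h$-separated subset of it, and let $\ve_i=\ve$.

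For small $\eta$, \eqref{e:slab} fails for every vector whenever $Ch\leq\ell(Q)\leq1$. So $\beta^*(Q_0)\gec\log(1/h)$ by Proposition \ref{p:flat}. On the other hand, let $p$ be a corkscrew point of $B_{Q_0}$. By \eqref{e:balls}, $\Theta^p(\lambda B_Q)\sim\ve^{d-1}h^{-d}$ whenever $\ell(Q)\geq h$. For large $A$ and $\tau^{-1}$ these cubes form a single admissible tree, so $\CDHM(Q_0)\lec1$. \qed

\end{document}
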